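\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\nc}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\In}{In}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Infinite products and torsion in finite-dimensional aspherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

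\begin{abstract}
The fundamental group of a finite-dimensional aspherical complex is torsion free. We show that this persists for metrizable spaces with well-defined infinite $\pi_1$-products, and that it fails completely in general: every group embeds in the fundamental group of an aspherical metrizable space of covering dimension at most three. We also map every finite complex $\pi_1$-injectively into a two-dimensional Peano continuum. The proofs push cells to infinity along a tower of Bestvina--Brady complexes.
\end{abstract}
\maketitle

\section{Introduction and Results}

\subsection{Introduction}

A sequence of loops that shrinks to a point can be concatenated into a single loop, so the fundamental group of a locally complicated space carries infinite products as well as its group law. Brazas \cite{Brazas} proved that in a first countable space these products depend only on the homotopy classes of their factors exactly when the space is homotopically Hausdorff. The best understood spaces of this kind are one-dimensional. For them, covering dimension governs the homotopy groups much as it does for complexes: a one-dimensional separable metric space is aspherical and has a locally free fundamental group, by theorems of Curtis and Fort \cite{CF57,CF59}. Planar sets are also aspherical \cite{CCZ}.

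Beyond dimension one, infinite operations interfere with dimension. Barratt and Milnor \cite{BM} found a two-dimensional Peano continuum with non-zero singular homology in infinitely many degrees; see \cite{EK,EKR} for related work. Their space is simply connected, and so it leaves untouched the most basic link between dimension and the fundamental group, which goes back to Hurewicz and Smith: the fundamental group of a $d$-dimensional aspherical complex has cohomological dimension at most $d$, and is therefore torsion free \cite[Proposition 2.45]{Hatcher}. The proof uses a universal covering space, which a wild space need not have. We determine whether the conclusion nevertheless holds for finite-dimensional metrizable spaces, and how the answer depends on infinite products.

\subsection{Main Results}

A space is \emph{aspherical} if it is path connected and $\pi_j=0$ for all $j\geq 2$. The dimension of a metrizable space is its covering dimension.

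\begin{theorem}\label{main}
Every group embeds in the fundamental group of an aspherical metrizable space of dimension at most three.
\end{theorem}

In particular, a three-dimensional aspherical space can have torsion of every order, and free abelian subgroups of every rank, in its fundamental group. The mechanism is already visible in compact spaces with a single wild point.

\begin{theorem}\label{peano}
Every finite connected CW complex $W$ admits a $\pi_1$-injective map into a two-dimensional Peano continuum $X$. One may take for $X$ the one-point compactification of a connected, locally finite polyhedron.
\end{theorem}

Dimension two is optimal here, by \cite{CF59}. The content of Theorem \ref{peano} is that the map is defined on all of $W$ and not only on its $2$-skeleton. For instance, if $W$ is the $k$-torus or $\bbr P^k$, then by Shapiro's lemma the map $H^k(\pi_1(X);A)\to H^k(X;A)$ is non-zero for a suitable module $A$. Thus singular cohomology arbitrarily far above the dimension of $X$ can come from the fundamental group.

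Torsion in Theorem \ref{main} is possible only because infinite products may be ill-defined.

\begin{theorem}\label{positive}
Let $X$ be a path-connected metrizable space of dimension at most $d$, where $d\geq 1$, with $\pi_j(X)=0$ for $2\leq j\leq d$. If $X$ has well-defined infinite $\pi_1$-products in the sense of \cite[Definition 1.1]{Brazas}, then $\pi_1(X)$ is torsion free.
\end{theorem}

Theorems \ref{main} and \ref{peano} come from one construction (Theorem \ref{reduction}), which lowers the dimension of a space with one wild point without killing any loop that avoids that point. Each cell in the top two dimensions is replaced by an infinite sum of lower-dimensional pieces converging to the wild point. The difficulty is that a similar infinite subdivision of a loop would contract it. We therefore need a tower of complexes along which cycles can be lifted forever while loops cannot. We build it from the spaces underlying the groups of Bestvina and Brady \cite{BB} and Leary's generalizations of them \cite{Leary}, using the chamber-by-chamber construction of right-angled buildings \cite{Davis}. The collars in Section \ref{secreduction} play the role of relative hyperbolization \cite{DJW}, and Lemma \ref{join} is a variant of the computation of the first non-trivial homotopy group of a shrinking wedge of spheres by Eda and Kawamura \cite{EK}.

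Section 2 introduces height complexes and describes which of their loops are null-homotopic. Section 3 constructs the tower, and Section 4 uses it to push cells to infinity. Section 5 proves the reduction theorem, from which Section 6 deduces Theorems \ref{main} and \ref{peano}. Theorem \ref{positive} is proved in Section 7, and Section 8 records what remains open.

\section{Preliminaries and notation}

Complexes need not be connected or locally finite, and carry the weak topology unless we say otherwise. We write $Z^{(m)}$ for the $m$-skeleton and $C_*(Z)$ for cellular chains. A map is \emph{$\pi_1$-injective} if it takes essential loops to essential loops. Identifying a set of vertices of a complex to one point is an example. If $\mcn$ is a set of loops in $Z$, then $Z/\mcn$ is obtained by attaching a disc along each of them, and $\nc{\mcn}{Z}$ is the set of loops of $Z$ that are null-homotopic in $Z/\mcn$.

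The usual cell-by-cell argument \cite[Theorem 2C.5]{Hatcher} replaces a CW complex by a homotopy equivalent simplicial complex of the same dimension, using finitely many simplices for each cell. Each subcomplex has a counterpart, and the (cellular) equivalences and the homotopies can be chosen to respect all subcomplexes. We call this \emph{simplicial replacement}.

\begin{definition}
A \emph{height complex} is a finite-dimensional CW complex $P$ with a continuous function $\eta:P\to[0,\infty)$ whose oscillation on closed cells is uniformly bounded. Let $P^+=P\cup\{\infty\}$, where $P$ is open and the sets $\{\eta>n\}\cup\{\infty\}$ form a neighborhood basis at $\infty$. A \emph{filtration} is a decreasing sequence of subcomplexes $P_n$ such that the sets $P_n^+=P_n\cup\{\infty\}$ form a neighborhood basis at $\infty$. We call $P$ \emph{proper} if it is locally finite and $\eta$ is proper; then $P^+$ is the one-point compactification.

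A map $f:P^+\to X^+$ is \emph{faithful} if $f(P^{(1)})\subseteq X^{(1)}$ and every loop in $P^{(1)}$ that is essential in $P^+$ has essential image.
\end{definition}

Compositions of faithful maps are faithful. Maps and homotopies that change heights by a bounded amount extend continuously over $\infty$. In particular, simplicial replacement does not change the homotopy type of $P^+$.

\begin{lemma}\label{persistent}
Let $(P_n)$ be a filtration of a height complex, and let $\mcd_n$ be the set of loops in $P_n$ that are null-homotopic in $P_n^+$.
\begin{enumerate}
\item $\mcd_n\subseteq\nc{\mcd_{n+1}}{P_n}$ for all $n$.
\item If $\mcn_n$ is a set of loops in $P_n$ and $\mcn_n\subseteq\nc{\mcn_{n+1}}{P_n}$ for all $n$, then $\mcn_n\subseteq\mcd_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a null-homotopy in $P_n^+$, defined on a planar disc. Redefine it to be $\infty$ on the bounded complementary components of the preimage of $\infty$. That preimage is now a compact set which does not separate the plane. It is therefore covered by the interiors of finitely many disjoint closed discs that map into $P_{n+1}^+$. Their boundaries belong to $\mcd_{n+1}$.

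(2) A loop in $\mcn_n$ is the outer boundary of a disc with finitely many holes, mapped into $P_n$ so that the holes are bounded by members of $\mcn_{n+1}$ or their reverses. Fill each hole in the same manner, and continue. Send the points that lie in a hole at every stage to $\infty$. The holes bounded by members of $\mcn_i$ map into $P_i^+$, so the resulting map is continuous.
\end{proof}

\begin{lemma}\label{amalgam}
Let $U=N\cup R$ be a union of subcomplexes, and let $S=N\cap R$. Suppose that $S\to N$ is $\pi_1$-injective and that $q:R\to\bar R$ is a map to a complex with $q|_S$ $\pi_1$-injective. Let $\mck$ be the set of loops in $R$ whose image under $q$ is null-homotopic.
\begin{enumerate}
\item A loop in $U$ that is null-homotopic in the double mapping cylinder of $N\leftarrow S\to\bar R$ belongs to $\nc{\mck}{U}$.
\item If the sets $\mcn_\beta=\nc{\mcn_\beta}{R}\subseteq\mck$ form a chain under inclusion, with intersection $\mcn$, then $\bigcap_\beta\nc{\mcn_\beta}{U}=\nc{\mcn}{U}$.
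\end{enumerate}
\end{lemma}

\begin{proof}
We use the normal form theorem for graphs of groups \cite{Serre}. If two complexes are glued along a subcomplex $S$ that is $\pi_1$-injective in both, then both sides are $\pi_1$-injective in the union. Moreover, if a cyclic concatenation of paths with endpoints in $S$, lying alternately in the two sides, is null-homotopic, then one of these paths is path-homotopic within its side to a path in $S$.

For (2), let $\gamma\in\bigcap_\beta\nc{\mcn_\beta}{U}$. Up to free homotopy in $U/\mcn$, write $\gamma$ as such a concatenation with as few terms as possible. Suppose that there are at least two. For each $\beta$, some term is homotopic into $S$ within $N$ or within $R/\mcn_\beta$. As there are finitely many terms, one term $\alpha$ serves for all $\beta$. If $\alpha$ lies in $N$, we can shorten the concatenation. Otherwise $\alpha\cdot s_\beta^{-}\in\mcn_\beta$ for paths $s_\beta$ in $S$. These paths are all homotopic in $S$, because $q|_S$ is $\pi_1$-injective. Hence $\alpha\cdot s_\beta^-\in\mcn$, and again we can shorten the concatenation. So $\gamma$ may be taken in one side. It is then null-homotopic in $N$, or it lies in every $\mcn_\beta$.

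The same shortening argument in $U/\mck$ proves (1), since a path of $R$ that is homotopic into $S$ within $\bar R$ is homotopic into $S$ within $R/\mck$.
\end{proof}

\section{A tower of Bestvina--Brady complexes}

In Sections 3--5 we fix $k\geq 3$ and put $m=k-2$ and $M=k+3$. For $b\geq0$ let
\[I_b=\{i_0+i_1M+\dots+i_{b-1}M^{b-1}\mid 1\leq i_0,\dots,i_{b-1}\leq k+1\},\]
so that $I_0=\{0\}$. For $b\geq1$, each element of $I_b$ is at distance at least $M^{b-1}$ from $M^b\bbz$.

Let $L$ be a simplicial complex. We identify a simplex $\sigma$ with its vertex set, and a point $y\in\sigma$ with its vector of barycentric coordinates. Put
\[T^b_\sigma=\Big\{x\in(\bbr/M^b\bbz)^\sigma\ \Big|\ \sum_vx_v\in I_b\bmod M^b\Big\},\qquad B_b(L)=\bigcup_{\sigma}\sigma\times T^b_\sigma .\]
For a face $\tau$ of $\sigma$, the space $\tau\times T^b_\tau$ is included in $\sigma\times T^b_\sigma$ by setting the other coordinates equal to zero. Each $T^b_\sigma$ is a finite union of tori. Cutting it along the hyperplanes $x_v\in\bbz$ makes $B_b(L)$ a CW complex. Projection and reduction modulo $M^b$ give cellular maps
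\[L\longleftarrow B_0(L)\longleftarrow B_1(L)\longleftarrow B_2(L)\longleftarrow\cdots.\]
The tower is natural for simplicial maps: one adds the coordinates of vertices that have the same image. It is also self-similar. For $h\in I_b$, the formula $(y,x)\mapsto(y,M^{-b}(x-hy))$ identifies the part of $B_b(L)$ where $\sum x_v=h$, and the tower above this part, with $B_0(L)$ and the whole tower.

Choose a cellular approximation $(\delta_1,\delta_2)$ of the diagonal of $L$ that takes each $\sigma$ into $\sigma\times\sigma$. If $h\geq0$ is congruent modulo $M^b$ to an element of $I_b$, define the cellular map
\[s_h:L\to B_b(L),\qquad s_h(y)=(\delta_1(y),h\,\delta_2(y)).\]
It is homotopic to the section $y\mapsto(y,hy)$. Let $w_i=(-1)^{i+1}\binom{k+1}{i}$ for $1\leq i\leq k+1$. Note that $\sum_i w_i=1$.

\begin{lemma}\label{difference}
As chain maps $C_*(L^{(k)})\to C_*(B_b(L))$, we have
\[(s_h)_*=\sum_{i=1}^{k+1}w_i\,(s_{h+iM^b})_*.\]
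\end{lemma}

\begin{proof}
The formula says that a $(k+1)$-st finite difference vanishes. So it suffices to show, for a simplex $\tau$ of dimension $n\leq k$, that the chain in $T^b_\tau$ given by the dilated simplex $h\tau$ is a polynomial of degree at most $n$ in $h$, as $h\geq0$ ranges over a residue class modulo $M^b$. This is clear for $n=0$.

For $n\geq1$, the $n$-cells of the hyperplane $\sum x_v=h$ are its intersections with the cubes $a+[0,1]^\tau$, where $a\in\bbz^\tau$ and $j=h-\sum a_v$ lies in $\{1,\dots,n\}$. Such a cell lies in $h\tau$ exactly when all $a_v\geq0$. Its image in $T^b_\tau$ is determined by $j$ and the residues $\bar a_v\in\{0,\dots,M^b-1\}$. The number of cells of $h\tau$ with this image is $(u+1)\cdots(u+n)/n!$, where $u=(h-j-\sum\bar a_v)/M^b$. This count is valid also when $u<0$, because $h\geq0$ forces $u\geq-n$.
\end{proof}

For $h\in I_b$ let $w(h)$ be the product of the weights $w_i$ of its digits. By Lemma \ref{difference}, the chain maps
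\begin{equation}\label{cb}
c_b=\sum_{h\in I_b}w(h)(s_h)_*:C_*(L^{(k)})\to C_*(B_b(L))
\end{equation}
are compatible with the maps of the tower. This is the sense in which cycles lift forever. Part (3) of the next lemma says that loops do not. For connected $L$, the group $\pi_1(B_0(L))$ is Leary's $G_L(\emptyset)$, and part (1) is essentially contained in \cite{Leary}.

\begin{lemma}\label{groups}
Let $L$ be a flag complex.
\begin{enumerate}
\item The map $s_0$ is $\pi_1$-injective into the space obtained from $B_0(L)$ by attaching cones along $s_1,\dots,s_{k+1}$.
\item If $S\subseteq L$ is a full, $\pi_1$-injective subcomplex, then $B_b(S)\to B_b(L)$ is $\pi_1$-injective.
\item An essential loop in $B_b(L)$ remains essential when discs are attached along all loops that come from $B_{b'}(L)$, provided that $b'$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is connected and, by self-similarity, that $b=0$. Let $A$ be $\bbz$ or $\bbz/\nu$, and let $K$ be a $K(A,1)$ with $1$-skeleton $\bbr/\bbz$. Put $E_A=\bigcup_\sigma\sigma\times K^\sigma$. Projection to $\bigcup_\sigma K^\sigma$ maps $\pi_1(E_A)$ onto the graph product $\Gamma_A$ of copies of $A$ over the $1$-skeleton of $L$. The corresponding cover $\wt E_A$ is glued from contractible pieces indexed by the pairs $(\sigma,gA^\sigma)$ with $g\in\Gamma_A$. It is therefore homotopy equivalent, naturally in $A$, to the order complex $\mcu_A$ of the poset of these pairs. The lifts of the zero section $L\times\{0\}$ correspond to the \emph{chambers} $L_g\cong L$, where $L_g$ is spanned by all pairs $(\sigma,gA^\sigma)$ with $g$ fixed.

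We recall the normal form in graph products \cite{Green}. A reduced expression of $g$ as a product of syllables is unique up to interchanging commuting syllables. Its initial segments represent the \emph{prefixes} of $g$. For $g\neq1$, the vertices that can carry the last syllable span a simplex $\In(g)$. Each coset $gA^\sigma$ has a unique shortest element, which is a prefix of all the others, and this element is $g$ exactly when $\sigma\cap\In(g)=\emptyset$.

Let $\Sigma\ni1$ be a subset of $\Gamma_A$ closed under prefixes, and put $\mcu_A(\Sigma)=\bigcup_{g\in\Sigma}L_g$. Add the other chambers in order of syllable length. Then $L_g$ meets the earlier ones in the order complex of the simplices that meet $\In(g)$, which is contractible. Consequently:
\begin{itemize}
\item[($*$)] $\mcu_A(\Sigma)$ is a retract of the space obtained from $\mcu_A$ by coning off any set of chambers $L_g$ with $g\notin\Sigma$. If $L$ is simply connected, so is $\mcu_A$.
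\end{itemize}

Let $\epsilon:\Gamma_A\to A$ be the sum of the syllables, and put $E'_A=\wt E_A/\ker\epsilon$. The lifts of the zero section to $E'_A$, which we call \emph{sheets}, are indexed by $A$. If the sheets indexed by $I\subseteq A$ are coned off, the resulting space $E'_A(I)$ has a cover homotopy equivalent to $\mcu_A$ with the chambers $L_g$, $\epsilon(g)\in I$, coned off. Now $B_0(L)$ is a fiber of the bundle $E_\bbz\to\bbr/\bbz$, $(y,x)\mapsto\sum x_v$, so $B_0(L)\simeq E'_\bbz$. The homotopy $(y,ty)$, $0\leq t\leq h$, shows that $s_h$ corresponds to the sheet $-h$.

(1) Apply ($*$) with $A=\bbz$ and $\Sigma=\{1\}$.

(2) If $L$ is simply connected, then $\pi_1(B_0(L))$ embeds in $\Gamma_\bbz=\Gamma_\bbz(L)$ by ($*$). In general, let $\gamma$ be a loop in $B_0(S)$ that is null-homotopic in $B_0(L)$. It lifts to a null-homotopic loop in the cover $B_0(\wt L)$, where $\wt L$ is the universal cover of $L$. The lift lies in $B_0(\wt S)$ for a component $\wt S$ of the preimage of $S$. This component is simply connected and full in the flag complex $\wt L$. Since $\Gamma_\bbz(\wt S)\to\Gamma_\bbz(\wt L)$ is injective, the lift is null-homotopic in $B_0(\wt S)$.

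(3) Put $A=\bbz/M^{b'}$ and consider the natural map $B_0(L)\to E'_A(-I_{b'})$. By van Kampen's theorem, the fundamental group of each component of $B_{b'}(L)$ is normally generated by loops in a section $s_h$, $h\in I_{b'}$, and loops in the pieces $\sigma\times T^{b'}_\sigma$. The former die in a coned sheet, and the latter die in $\sigma\times K^\sigma$. So it suffices to show that a given essential loop $\gamma$ of $B_0(L)$ is essential in $E'_A(-I_{b'})$ for large $b'$.

If $\gamma$ is non-trivial in $\Gamma_\bbz$, then it is non-trivial in $\Gamma_A$ for large $b'$, and we are done. Otherwise $\gamma$ lifts to an essential loop in $\mcu_\bbz$. This lies in $\mcu_\bbz(\Sigma)$, where, for some $\ell$, the set $\Sigma$ consists of the elements whose reduced expressions have at most $\ell$ syllables, each with exponent in $[-\ell,\ell]$. Suppose that $M^{b'-1}>2\ell^2$. By the normal form, the image $\bar\Sigma$ of $\Sigma$ in $\Gamma_A$ is closed under prefixes, and $\mcu_\bbz(\Sigma)\to\mcu_A(\bar\Sigma)$ is an isomorphism. Since $|\epsilon|\leq\ell^2$ on $\Sigma$, no chamber of $\mcu_A(\bar\Sigma)$ is coned off. Now ($*$) shows that the lift of $\gamma$ stays essential.
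\end{proof}

\section{Pushing cells to infinity}

We first reduce the construction of maps on cells of dimensions $m+1$ and $m+2$ to a question about homology. Cells of regular complexes are taken to be closed.

\begin{lemma}\label{extension}
Let $P$ be a regular CW complex of dimension at most $m+2$. For each cell $e$ of dimension $m+1$ or $m+2$, let $Y_e\supseteq e^{(m)}$ be a space, and for each $(m+1)$-face $e'$ of $e$ let $Y_{e'}\to Y_e$ extend the inclusion of $m$-skeleta. Suppose that:
\begin{enumerate}
\item each pair $(Y_e,e^{(m)})$ is $1$-connected and has no homology in degrees $\leq m$;
\item each $(m+1)$-cell $e$ has a class $a_e\in H_{m+1}(Y_e,\partial e)$ with boundary $[\partial e]$;
\item $\sum_{e'}[e:e']\,a_{e'}=0$ in $H_{m+1}(Y_e,e^{(m)})$ for each $(m+2)$-cell $e$.
\end{enumerate}
Then there are compatible maps $e\to Y_e$ extending the inclusions of the $m$-skeleta.
\end{lemma}

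\begin{proof}
By (1) and (2), $Y_e$ has no reduced homology in degrees $\leq m$. It is also simply connected. For $m\geq2$ this follows from (1). For $m=1$ and a $2$-cell $e$, the group $\pi_1(Y_e)$ is cyclic and has trivial abelianization. For $m=1$ and a $3$-cell $e$, it is normally generated by the boundaries of the $2$-faces $e'$, which die in $Y_{e'}$. Thus $Y_e$ is $m$-connected and $\pi_{m+1}(Y_e)=H_{m+1}(Y_e)$.

For each $(m+1)$-cell $e$ we can therefore extend $\partial e\to Y_e$ over $e$ so as to represent $a_e$. For an $(m+2)$-cell $e$, the group $H_{m+1}(Y_e)$ injects into $H_{m+1}(Y_e,e^{(m)})$. By (3), the resulting map $\partial e\to Y_e$ is null-homologous, and hence null-homotopic.
\end{proof}

Let $\Omega_0\leftarrow\Omega_1\leftarrow\cdots$ be surjections of finite sets, with $\Omega_0$ a point and inverse limit $\Omega$. Their mapping telescope is a rooted tree $\mct$, which is compactified by its set of ends $\Omega$. Let $\mcm=\varprojlim\bbz[\Omega_b]$. An element $\mu\in\mcm$ assigns an integer $\mu(v)$ to each vertex $v$, equal to the sum of its values on the children of $v$. For a finite complex $D$, let $J(D)$ be obtained from $D\times(\mct\cup\Omega)$ by collapsing each $D\times\{\xi\}$, $\xi\in\Omega$, to a point. We identify $D$ with its copy over the root.

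\begin{lemma}\label{join}
If $D$ is a finite $(m-1)$-connected complex of dimension $m$, then $J(D)$ is $m$-connected, and there is a natural isomorphism
\[\theta:H_{m+1}(J(D),D)\to H_m(D)\otimes\mcm\]
under which the boundary map to $H_m(D)$ is evaluation at the root.
\end{lemma}

\begin{proof}
For a vertex $v$, let $J_v$ be the part of $J(D)$ over $v$ and all that lies beyond $v$, and let $D_v=D\times\{v\}$. The sets $J_v$, for $v$ on the ray to $\xi\in\Omega$, form a neighborhood basis at $\xi$. Below, $v'$ ranges over the children of $v$. We use the following principle for $j\geq1$. Suppose that each $v$ has a set $\mcn_v$ of maps $\bbs^j\to J_v$, and that each member of $\mcn_v$ is the outer boundary of a ball with finitely many holes, mapped into $J_v$ so that the holes are bounded by members of the sets $\mcn_{v'}$. Then each member of $\mcn_v$ is null-homotopic in $J_v$. Indeed, fill the holes repeatedly as in Lemma \ref{persistent}, and send a point that lies in a hole at every stage to the end determined by those holes.

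By van Kampen's theorem, $\pi_1(J_v)$ is normally generated by loops in the spaces $J_{v'}$. So all $J_v$ are simply connected, by the principle. By excision,
\begin{equation}\label{excision}
H_*(J_v,D_v)=\bigoplus_{v'}H_*(J_{v'},D_{v'}).
\end{equation}
The inclusion $D_v\to J_v$ is null-homotopic, by sliding along a ray. Hence $H_j(J_v)=H_j(J_v,D_v)$ for $1\leq j\leq m$. Induction on $j$, using \eqref{excision}, the Hurewicz theorem and the principle, shows that all $J_v$ are $m$-connected.

Iterating \eqref{excision} and taking boundaries gives a homomorphism $\theta_v$ that assigns to a class in $H_{m+1}(J_v,D_v)$ an element of $H_m(D)$ for $v$ and for each of its descendants. As $H_m(D)$ is finitely generated and free, at the root this is a homomorphism $\theta$ into $H_m(D)\otimes\mcm$. We have $\ker\theta_v\subseteq H_{m+1}(J_v)=\pi_{m+1}(J_v)$ and $\ker\theta_v=\bigoplus_{v'}\ker\theta_{v'}$. By the principle, these kernels vanish.

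For surjectivity, take $z:\bbs^m\to D$ and $\mu\in\mcm$. Choose nested $(m+1)$-balls $O_v$, with the balls $O_{v'}$ disjoint and interior to $O_v$. Map $\partial O_v$ to $D_v$ by $z$ precomposed with a map of degree $\mu(v)$. Since $\mu(v)=\sum\mu(v')$, this extends over the region between $\partial O_v$ and the spheres $\partial O_{v'}$, with image in $D\times\bigcup[v,v']$. Send the remaining points to the corresponding ends. The resulting ball has image $[z]\otimes\mu$ under $\theta$, and such elements generate.
\end{proof}

Let $\Tel(L)$ denote the mapping telescope of
\[L^{(m)}\longleftarrow B_0(L)^{(m)}\longleftarrow B_1(L)^{(m)}\longleftarrow\cdots.\]
It has dimension at most $m+1$. For a simplex $\sigma$ it is locally finite, and we write $\Tel(\sigma)^+$ for its one-point compactification.

\begin{proposition}\label{push}
For the simplices $\sigma$ of $L^{(k)}$ there are maps $\sigma\to\Tel(\sigma)^+$ that are compatible with faces and restrict to the inclusion on $\sigma^{(m)}$.
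\end{proposition}

\begin{proof}
Fix $\sigma$ of dimension $m+1$ or $m+2$. Put $Z=B_0(\sigma)=\sigma\times T^0_\sigma$ and $K=Z^{(m)}$. The universal cover of $Z$ is $\wt Z=\sigma\times\{x\in\bbr^\sigma\mid\sum x_v=0\}$, with deck group a lattice $\Lambda$. Let $\wt K=\wt Z^{(m)}$. The finite covering $B_b(\sigma)\to Z$ has as fiber the $\Lambda$-set $\Omega_b$ of integer points of $T^b_\sigma$. We use these sets to define $\mct$ and $\mcm$.

The complex $\wt K$ is an increasing union of $m$-skeleta $D$ of compact convex subcomplexes of $\wt Z$. Let $J$ be the direct limit of the spaces $J(D)$. The group $\Lambda$ acts on $J$, and $(\wt K\times\mct)/\Lambda$ is the telescope of the complexes $B_b(\sigma)^{(m)}$. Sending $\Omega$ to $\infty$, we obtain a $\Lambda$-invariant map $J\to\Tel(\sigma)^+$.

Let $J_\Lambda=(J\times\wt Z)/\Lambda$, a bundle over $Z$ with fiber $J$. The diagonal is a homotopy equivalence from $K$ to the subbundle $(\wt K\times\wt Z)/\Lambda$. Let $Y_\sigma$ be the double mapping cylinder of $\sigma^{(m)}\leftarrow K\to J_\Lambda$. It maps to $\Tel(\sigma)^+$ by the identity on $\sigma^{(m)}$. All of this is natural for faces, so it suffices to verify the hypotheses of Lemma \ref{extension}.

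By Lemma \ref{join}, $J$ is $m$-connected. Thus $\pi_1(K)\to\pi_1(J_\Lambda)=\Lambda$ is onto, and $(Y_\sigma,\sigma^{(m)})$ is $1$-connected. Excision and the Serre spectral sequence of the pair of bundles show that this pair has no homology in degrees $\leq m$, and that
\[H_{m+1}(Y_\sigma,\sigma^{(m)})=H_m(\wt K)\otimes_\Lambda\mcm .\]
As $\wt Z$ is contractible, the boundary map identifies $C_{m+1}(\wt Z)/\partial C_{m+2}(\wt Z)$ with $H_m(\wt K)$. Each $C_j(\wt Z)$ is a finitely generated free $\bbz\Lambda$-module, so
\[C_j(\wt Z)\otimes_\Lambda\mcm=\varprojlim_b C_j(B_b(\sigma))=:\widehat C_j(\sigma).\]
Therefore $H_{m+1}(Y_\sigma,\sigma^{(m)})=\widehat C_{m+1}(\sigma)/\partial\widehat C_{m+2}(\sigma)$. The boundary of a class in $H_m(\sigma^{(m)})$ is found by projecting to $C_{m+1}(\sigma)$ and applying $\partial$.

For an $(m+1)$-simplex $\sigma$, let $a_\sigma$ be the class of the sequence $(c_b(\sigma))_b$ from \eqref{cb}. It projects to $\sigma$, which gives hypothesis (2). For an $(m+2)$-simplex $\sigma$, the sum in hypothesis (3) is represented by $\partial(c_b(\sigma))_b$, and so it vanishes.
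\end{proof}

\section{Lowering the dimension of a height complex}\label{secreduction}

\begin{theorem}\label{reduction}
Let $P$ be a height complex of dimension $k\geq3$. There are a height complex $X$ of dimension at most $k-1$ and a faithful map $P^+\to X^+$. If $P$ is connected and proper, then so is $X$.
\end{theorem}

The tower of Section 3 contains a section of its base at every level. Applied directly to $P$, it would turn large null-homotopies into small ones, and could thereby kill loops. To prevent this we first modify $P$ along a sequence of collars.

\begin{proof}
\emph{Step 1: collars.} We may assume that $P$ is simplicial. Choose $a$ larger than the oscillation of $\eta$ on any simplex. For $j\geq0$ let $V_j$ be the union of the closed simplices on which the minimum of $\eta$ lies in $[aj,a(j+1))$. Then $V_i\cap V_j=\emptyset$ for $|i-j|\geq2$. Put $S_j=V_{j-1}\cap V_j$ for $j\geq1$, and subdivide barycentrically, so that $S_j$ is flag.

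Let $\widehat P$ be obtained from the disjoint union of the $V_j$ by joining $V_{j-1}$ to $V_j$ with a collar $S_j\times[-1,1]$, subdivided at $S_j\times\{0\}$. This is a regular CW complex, and we give it the height pulled back from $P$. The projection $\widehat P\to P$ has a cellular homotopy inverse, which lands in $\widehat P^{(k)}$, and all homotopies involved change heights by a bounded amount. It therefore suffices to find a map $(\widehat P^{(k)})^+\to X^+$, cellular on the $1$-skeleton, such that a loop in $\widehat P^{(1)}$ with null-homotopic image is null-homotopic in $\widehat P^+$. Let $P[0]=\widehat P$, and for $j\geq1$ let $P[j]$ be the part of $\widehat P$ from $S_j\times\{0\}$ onward. This is a filtration.

\smallskip
\emph{Step 2: modifying the collars.} For a flag complex $S$ of dimension at most $k$, form $\bbg(S)$ as follows. Attach to $B_0(S)$ the mapping cylinders of $s_0,\dots,s_{k+1}$, and identify the free ends of the last $k+1$ cylinders with one copy of $S$, the \emph{outer end}. The free end of the first cylinder is the \emph{inner end}. By Lemma \ref{groups}(1),
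\begin{equation}\label{inner}
\text{the inner end is $\pi_1$-injective in }\bbg(S)/(\text{outer end}).
\end{equation}
Let $L$ be obtained from $\widehat P$ by replacing each half collar by $\bbg(S_j)$, with inner end $S_j\times\{0\}$ and outer end $S_j\times\{\pm1\}$. For a cell $e=\tau\times[0,1]$ or $\tau\times[-1,0]$, let $L_e\subseteq L$ be the corresponding copy of $\bbg(\tau)$. For every other cell of $\widehat P$, let $L_e=e$.

There is an augmentation-preserving chain map $c:C_*(\widehat P^{(k)})\to C_*(L)$ with $c(e)\in C_*(L_e)$. It is the identity on the unchanged cells. To a half collar over $\tau$, oriented outward, it assigns the cylinder over $\tau$ for $s_0$ minus the sum of the cylinders over $\tau$ for $s_i$ with weights $w_i$, all cylinders being oriented toward $B_0(S_j)$. This is a chain map by Lemma \ref{difference}, with $b=h=0$, and because $\sum w_i=1$.

By simplicial replacement, we may now assume that $L$ is the barycentric subdivision of a simplicial complex $L'$ in which all the $L_e$ are subcomplexes. Since the cells $e$ are contractible, there is a cellular map $\rho:L\to\widehat P$ with $\rho(L_e)\subseteq e$. The chain map $\rho_*c$ preserves augmentations and is carried by the cells, so it is the identity. Let $L[j]$ be the union of the $L_e$ with $e\subseteq P[j]$.

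\smallskip
\emph{Step 3: the map.} Let $Q$ be the mapping telescope of
\[\widehat P\xleftarrow{\ \rho\ }L\longleftarrow B_0(L)\longleftarrow B_1(L)\longleftarrow\cdots,\]
and let $r:Q\to\widehat P$ be the retraction. Give $Q$ the height $\eta\circ r+t$, where $t$ is the telescope coordinate. Let $X\subseteq Q$ be the telescope of the $m$-skeleta. It has dimension at most $m+1=k-1$, and it is connected and proper if $P$ is.

For a cell $e$ of $\widehat P$ of dimension $m+1$ or $m+2$, let $Y_e$ be the double mapping cylinder of $e^{(m)}\leftarrow L_e^{(m)}\to L_e^{(k)}$. Up to homotopy, it is obtained from $e^{(m)}$ by attaching cells of dimension greater than $m$. The chains $c(e)$ provide classes as in Lemma \ref{extension}, so we obtain compatible maps $e\to Y_e$. Proposition \ref{push} gives compatible maps $Y_e\to X^+$. Together they define a map $\widehat P^{(k)}\to X^+$ that is the inclusion on $\widehat P^{(m)}$ and takes each cell $e$ into $r^{-1}(e)\cup\{\infty\}$. It extends continuously over $\infty$.

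It remains to prove that a loop in $\widehat P$ that is null-homotopic in $Q^+$ is null-homotopic in $\widehat P^+$. Let $Q[j]$ be the subtelescope formed from $P[j]$, $L[j]$ and the $B_b(L[j])$. Let $\mcd[j]$ be the set of loops in $Q[j]$ that are null-homotopic in $Q[j]^+$. We will show that
\begin{equation}\label{key}
\mcd[j]\subseteq\nc{\mcd[j+1]}{Q[j]}\qquad\text{for all }j\geq0.
\end{equation}
Then the sets $r(\mcd[j])$ satisfy the hypothesis of Lemma \ref{persistent}(2) for the filtration $P[j]$, and the theorem follows.

\smallskip
\emph{Step 4: a splitting.} Fix $j$. Write $L[j]=N\cup L[j+1]$, where the two parts meet in the copy $S$ of $S_{j+1}\times\{0\}$. Let $F\subseteq L[j+1]$ be the part from $V_{j+1}$ onward. It is disjoint from $N$ and contains $L[j+2]$. By \eqref{inner}, $S$ is $\pi_1$-injective both in $N$ and in $L[j+1]/F$.

We need a flag model for collapsing $F$. In the poset of simplices of $L'$ that lie in $L[j]$, replace the simplices of $F$ by one element $*$, lying below exactly those simplices that meet $F$. Let $\bar L$ be the order complex of the new poset. There is a simplicial map $L[j]\to\bar L$ that is the identity on $N$ and sends $F$ to $*$. We have $\bar L=N\cup\bar L_1$ with $N\cap\bar L_1=S$, where $\bar L_1$ is $L[j+1]$ with a regular neighborhood of $F$ replaced by a cone. Thus $S$ is a full, $\pi_1$-injective subcomplex of each of the flag complexes $N$ and $\bar L_1$.

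For $Z\subseteq L$, let $\Tel_n(Z)\subseteq Q$ be the telescope of $B_n(Z)\leftarrow B_{n+1}(Z)\leftarrow\cdots$. For $n\geq j+2$ put
\[R_n=Q[n]\cup\Tel_n(L[j+1]),\qquad U_n=\Tel_n(N)\cup R_n .\]
Then $\Tel_n(N)\cap R_n=\Tel_n(S)$. The $U_n$ form a filtration of $Q[j]$, and the $R_n$ form a filtration of $Q[j+1]$. Let $\mcd_n$ be the set of loops in $U_n$ that are null-homotopic in $U_n^+$.

The set $B_n(*)$ is finite. Put $\bar U_n=B_n(\bar L)/B_n(*)$ and $\bar R_n=B_n(\bar L_1)/B_n(*)$. Define $q_n:(U_n,R_n)\to(\bar U_n,\bar R_n)$ as follows. On $\Tel_n(L[j])$, retract to $B_n(L[j])$ and apply the map induced by $L[j]\to\bar L$. On $Q[n]$, take the constant map to the collapsed point. These rules agree on the overlap, since $L[n]\subseteq F$. The maps $q_n$ commute with the inclusions $U_{n+1}\subseteq U_n$ and the natural maps $\bar U_{n+1}\to\bar U_n$. By Lemma \ref{groups}(2), $\Tel_n(S)$ is $\pi_1$-injective in $\Tel_n(N)$ and in $\bar R_n$. So Lemma \ref{amalgam} applies to $U_n$, and the double mapping cylinder appearing there is homotopy equivalent to $\bar U_n$.

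We claim that $q_n$ kills every $\gamma\in\mcd_n$. By Lemma \ref{persistent}(1), for every $n'>n$ the loop $q_n\circ\gamma$ lies in the normal closure of the loops coming from $\bar U_{n'}$. Each component of $B_{n'}(\bar L)$ contains at most one point of $B_{n'}(*)$, so these loops are generated by loops of $B_{n'}(\bar L)$. For the same reason, the fundamental group of a component of $\bar U_n$ is a free product of fundamental groups of components of $B_n(\bar L)$. If $q_n\circ\gamma$ were essential, then by Lemma \ref{groups}(3) each of the finitely many syllables of its reduced form would survive for large $n'$. Then $q_n\circ\gamma$ itself would survive, a contradiction. This proves the claim.

Let $\mck_n$ be the set of loops in $R_n$ killed in $\bar R_n$. Then $\mck_{n+1}\subseteq\mck_n$, and Lemma \ref{amalgam}(1) gives $\mcd_n\subseteq\nc{\mck_n}{U_n}$.

\smallskip
\emph{Step 5: proof of \eqref{key}.} Consider all sequences $(\mcn_n)_{n\geq j+2}$ such that
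\[\mcn_n=\nc{\mcn_n}{R_n},\qquad\mcn_{n+1}\subseteq\mcn_n\subseteq\mck_n,\qquad\mcd_n\subseteq\nc{\mcn_n}{U_n}.\]
The sequence $(\mck_n)$ is one of them. By Lemma \ref{amalgam}(2), so is the termwise intersection of any chain of them. By Zorn's lemma there is a minimal one, $(\mcn_n)$.

Put $\mcn'_n=\nc{\mcn_{n+1}}{R_n}\subseteq\mcn_n$. By Lemma \ref{persistent}(1),
\[\mcd_n\subseteq\nc{\mcd_{n+1}}{U_n}\subseteq\nc{\mcn_{n+1}}{U_n}=\nc{\mcn'_n}{U_n},\]
and the other two conditions for $(\mcn'_n)$ are clear. By minimality, $\mcn_n=\nc{\mcn_{n+1}}{R_n}$ for all $n$. Lemma \ref{persistent}(2) now shows that $\mcn_n\subseteq\mcd[j+1]$. Finally, applying Lemma \ref{persistent}(1) to the filtration $Q[j]\supseteq U_{j+2}\supseteq U_{j+3}\supseteq\cdots$, we obtain
\[\mcd[j]\subseteq\nc{\mcd_{j+2}}{Q[j]}\subseteq\nc{\mcn_{j+2}}{Q[j]}\subseteq\nc{\mcd[j+1]}{Q[j]}.\qedhere\]
\end{proof}

\section{Aspherical spaces with prescribed subgroups}

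\begin{proof}[Proof of Theorem \ref{peano}]
After wedging with a $3$-cell, we may assume that $\dim W\geq3$. Give $W$ the height $0$, so that $\infty$ is isolated in $W^+$. Repeated application of Theorem \ref{reduction}, followed by simplicial replacement, gives a faithful map $W^+\to P^+$, where $P$ is a connected, non-compact, proper simplicial height complex of dimension two. Its one-point compactification $P^+$ is a two-dimensional Peano continuum, and the restriction $W\to P^+$ is $\pi_1$-injective.
\end{proof}

For Theorem \ref{main} we must also kill the higher homotopy groups, including the spheres that pass through $\infty$.

\begin{lemma}\label{kill}
Let $P$ be a height complex and let $j\geq2$. There is a height complex $P'\supseteq P$ such that $P^+\to P'^+$ is $\pi_1$-injective and every map $\bbs^j\to P^+$ is null-homotopic in $P'^+$.
\end{lemma}

\begin{proof}
Put $\eta(\infty)=\infty$. Fix a continuous $\psi:[0,1]\to[0,\infty]$ that vanishes on $[0,\frac12]$ and is infinite only at $1$. For $\alpha:\bbs^j\to P^+$, let $O_\alpha$ be the closed $(j+1)$-ball with the subset $\alpha^{-1}(\infty)$ of its boundary removed. Give $O_\alpha$ the height
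\[\eta_\alpha(tx)=\min\{\eta(\alpha(x)),\psi(t)\}\qquad(x\in\bbs^j,\ 0\leq t\leq1).\]
Triangulate $O_\alpha$ so that $\eta_\alpha$ has oscillation at most $1$ on each simplex. Cellular approximation on $\partial O_\alpha$ changes $\eta\circ\alpha$, and hence $\eta_\alpha$, by an amount bounded independently of $\alpha$. So, after a homotopy in $P^+$, we may assume that $\alpha$ is cellular there. Attach all the $O_\alpha$ to $P$ along the maps $\alpha$ to obtain $P'$. Each $\alpha$ extends over the closed ball in $P'^+$.

The formula $tx\mapsto\alpha(x)$ retracts $P'^+$, with the centers of the balls removed, onto $P^+$. It is continuous at $\infty$ because it does not decrease heights. A disc in $P'^+$ meets only finitely many centers, since they have height $0$. It can be pushed off them, since $j+1\geq3$. Hence the inclusion is $\pi_1$-injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
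Let $G$ be a group, and let $P_0$ be a two-dimensional simplicial complex with fundamental group $G$ and height $0$. Choose a sequence $(j_i)$ in which every integer $j\geq2$ occurs infinitely often. Given $P_i$, apply Lemma \ref{kill} with $j=j_i$, then Theorem \ref{reduction} until the dimension is at most two, and then simplicial replacement. We obtain simplicial height complexes $P_i$ of dimension at most two, and faithful maps $P_i^+\to P_{i+1}^+$ that kill all spheres of dimension $j_i$. The group $G$ injects into $\varinjlim\pi_1(P_i^+)$, and the direct limits of all higher homotopy groups vanish. It remains to form a metrizable mapping telescope. We use the countable sum, product and subspace theorems for the dimension of metrizable spaces \cite{Engelking}.

After a bounded change, the height on $P_i$ is affine on simplices. It is then continuous for the metric topology on $P_i$ given by barycentric coordinates. Let $Y_i$ be the space $P_i^+$ formed with this topology. It embeds in the metric cone over $P_i$, with $\infty$ at the vertex, so it is metrizable. Its dimension is at most two by the sum theorem. By Dowker's theorem \cite{Dowker}, the identity from the weak topology to the metric topology on $P_i$ is a homotopy equivalence, through maps and homotopies that preserve each closed simplex. These extend over $\infty$, so $Y_i\simeq P_i^+$. Let $f_i:Y_i\to Y_{i+1}$ be the resulting maps.

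Topologize the mapping cylinder of $f_i$ as the subspace
\[\{(f_i(y),[y,t])\mid y\in Y_i,\ 0<t\leq1\}\ \cup\ (Y_{i+1}\times\{\text{vertex}\})\]
of the product of $Y_{i+1}$ with the metric cone over $Y_i$. It deformation retracts to $Y_{i+1}$. It is the union of the closed sets $Y_{i+1}$ and $Y_i\times[\frac1n,1]$, so its dimension is at most three. Glue these cylinders end to end. The resulting space is a locally finite union of closed metrizable subspaces, so it is metrizable, and its dimension is at most three. Each compact subset lies in finitely many of the cylinders, so its homotopy groups are the direct limits above. The path component containing $P_0$ is the required space.
\end{proof}

\section{Torsion and the homotopically Hausdorff property}

Recall that $X$ is \emph{homotopically Hausdorff} if, for each $x\in X$ and each non-trivial $g\in\pi_1(X,x)$, some neighborhood of $x$ contains no loop representing $g$. For path-connected first countable spaces, this is equivalent to having well-defined infinite $\pi_1$-products \cite[Theorem 1.2]{Brazas}.

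\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that $\pi_1(X)$ has an element of prime order $p$. Let $W$ be the $(d+1)$-skeleton of a $K(\bbz/p,1)$ with finitely many cells in each dimension. Since $\pi_j(X)=0$ for $2\leq j\leq d$, there is a $\pi_1$-injective map $f:W\to X$. Call an open subset of $W$ \emph{trivial} if all of its loops are null-homotopic in $W$.

For $w\in W$, choose an open neighborhood $U_w$ of $f(w)$ that contains no loop representing a non-trivial element of the finite group $f_\#\pi_1(W,w)$. The component $V_w$ of $f^{-1}(U_w)$ containing $w$ is trivial. Given $x\in f(W)$, cover the fiber $f^{-1}(x)$ by finitely many sets $V_w$ with $f(w)=x$. Choose an open neighborhood $U$ of $x$ that lies in the corresponding sets $U_w$ and whose preimage lies in the union of these $V_w$. Every component of $f^{-1}(U)$ lies in one of them, so $f^{-1}(U)$ is trivial.

The compactum $f(W)$ has dimension at most $d$. Its cover by the sets $U$ therefore has an open refinement that is a union of $d+1$ families of pairwise disjoint sets \cite{Engelking}. It follows that $W$ is covered by $d+1$ trivial open sets. A partition of unity now gives an equivariant map from the universal cover of $W$ to the join of $d+1$ copies of $\bbz/p$. Hence the inclusion $W\to K(\bbz/p,1)$ factors, up to homotopy, through a $d$-dimensional complex. This is impossible, since the inclusion is injective on the non-zero group $H^{d+1}(\bbz/p;\bbz/p)$.
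\end{proof}

\section{A remark on compact and two-dimensional examples}

The continua of Theorem \ref{peano} are not claimed to be aspherical, and the aspherical spaces of Theorem \ref{main} are neither compact nor separable. Their third dimension comes only from the mapping telescope in the last step. We do not know whether either feature can be avoided.

\begin{question}
Is there a finite-dimensional aspherical Peano continuum, or a two-dimensional aspherical metrizable space, with torsion in its fundamental group?
\end{question}

Theorem \ref{positive} recovers only the part of the classical dimension bound that concerns finite subgroups.

\begin{question}
If $X$ is a $d$-dimensional aspherical metrizable space with well-defined infinite $\pi_1$-products, can $\pi_1(X)$ contain $\bbz^{d+1}$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BM} M. G. Barratt and J. Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.
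\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.
\bibitem{Brazas} J. Brazas, \emph{Scattered products in fundamental groupoids}, arXiv:1909.06906.
\bibitem{CCZ} J. W. Cannon, G. R. Conner and A. Zastrow, \emph{One-dimensional sets and planar sets are aspherical}, Topology Appl. 120 (2002), 23--45.
\bibitem{CF57} M. L. Curtis and M. K. Fort, Jr., \emph{Homotopy groups of one-dimensional spaces}, Proc. Amer. Math. Soc. 8 (1957), 577--579.
\bibitem{CF59} M. L. Curtis and M. K. Fort, Jr., \emph{The fundamental group of one-dimensional spaces}, Proc. Amer. Math. Soc. 10 (1959), 140--148.
\bibitem{Davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.
\bibitem{DJW} M. W. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms}, J. Differential Geom. 58 (2001), 535--541.
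\bibitem{Dowker} C. H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. 74 (1952), 555--577.
\bibitem{EKR} K. Eda, U. H. Karimov and D. Repov\v{s}, \emph{A nonaspherical cell-like 2-dimensional simply connected continuum and related constructions}, arXiv:0803.4239.
\bibitem{EK} K. Eda and K. Kawamura, \emph{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.
\bibitem{Engelking} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.
\bibitem{Green} E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.
\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{Leary} I. J. Leary, \emph{Uncountably many groups of type FP}, Proc. London Math. Soc. 117 (2018), 246--276; arXiv:1512.06609.
\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.
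\end{thebibliography}
\end{document}
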